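# A short proof of Sagitov's equation for extendable branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagitov found an integral equation for the generating function $F_t$ of a possibly defective Markov branching process whose offspring generating function $f$ has two fixed points $q<r$. We give a short, self-contained proof. The distances from $F_t(s)$ to $q$ and to $r$ satisfy linear differential equations, so each is an explicit exponential. The two exponents give the fixed points of $F_t$ and the derivatives there, and one linear combination of them is Sagitov's equation. We also show that the assertion $F_t(r)=r$, originally stated without restriction, can fail when $f'(r)=\infty$, and we give the exact condition for it.

## 1. The theorem

Let $f(s)=\sum_{k\ge0}p_ks^k$, where $p_k\ge0$, $f(1)\le1$ and $p_1\ne1$. Start with one particle. Each particle, independently, lives for an exponential time of mean one and then leaves $k$ children with probability $p_k$. With the remaining probability $1-f(1)$ it leaves none and its death is called *fatal*.

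Put $Z_t=\Delta$ if a fatal death, or infinitely many deaths, have occurred by time $t$. Otherwise let $Z_t$ be the number of particles alive at time $t$. With $s^\Delta=0$, set
$$F_t(s)=\mathrm E\,s^{Z_t}=\sum_{k\ge0}\mathrm P(Z_t=k)s^k .$$

For $0\le q\le1\le r<\infty$ with $q<r$, a generating function is *$(q,r)$-extendable* if it fixes both $q$ and $r$. Derivatives at $r$ are left derivatives. By monotone convergence they equal the termwise derivatives.

The *tail generating functions* of $f$ are the symmetric series
$$f^{(n)}(s_1,\dots,s_n)=\sum_{i_1,\dots,i_n\ge0}p_{i_1+\dots+i_n+n-1}\,s_1^{i_1}\cdots s_n^{i_n}.$$
Since $x^m-a^m=(x-a)\sum_{i+j=m-1}a^ix^j$, they are the divided differences of $f=f^{(1)}$:
$$f^{(n+1)}(\dots,a,x)=\frac{f^{(n)}(\dots,x)-f^{(n)}(\dots,a)}{x-a},\tag{1}$$
whenever $x\ne a$ and the two terms in the numerator are finite.

**Theorem.** *Let $f$ be $(q,r)$-extendable and let $t>0$.*

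**(a)** *Suppose that $f'(r)<\infty$, and put $\alpha=1-f'(q)$ and $\beta=f'(r)-1$. Then $F_t$ is $(q,r)$-extendable,*
$$F_t'(q)=e^{-\alpha t},\qquad F_t'(r)=e^{\beta t},\qquad \gamma:=\alpha/\beta\in(0,1],$$
*and for $s\in[0,q)\cup(q,r)$,*
$$\frac{F_t(s)-q}{s-q}=e^{-\alpha t}\Big\{\frac{r-F_t(s)}{r-s}\Big\}^{\gamma}\exp\Big\{\int_s^{F_t(s)}\psi(x)\,dx\Big\},\tag{2}$$
*where*
$$\psi(x)=\psi_{q,r}(x)=\frac{f^{(4)}(q,q,r,x)-\gamma f^{(4)}(q,r,r,x)}{f^{(3)}(q,r,x)}.$$

**(b)** *With no assumption on $f'(r)$, we have $F_t(q)=q$ and $F_t(r)\le r$. The function $F_t$ is $(q,r)$-extendable if and only if*
$$\int_{(q+r)/2}^{r}\frac{dx}{x-f(x)}=\infty .$$

## 2. Previous work and what is new

Part (a) is the main theorem of Sagitov [4, Theorem 3]. Equation (2) in the case $r=1$ appeared earlier in [3, Section 5]. These are the only proofs I know, and both follow the same route. They separate variables in the backward Kolmogorov equation to obtain
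$$t=\int_s^{F_t(s)}\frac{dx}{f(x)-x},$$
which requires knowing that the trajectory avoids the poles $q$ and $r$. They then extract the two poles from the integrand, one after the other, and reassemble the remainders into $\psi$.

We keep two ingredients of [4], the backward equation and the factorisation of $f(x)-x$, and prove both below. The contributions of this note are as follows.

1. **A simpler argument.** The singular integral, the avoidance of its poles and both extractions are replaced by the exponential formulas (6) and the single identity (7). The only tool is the textbook integrating factor.

2. **All the assertions from the same formulas.** The fixed points and both derivatives are read off from (6). The proof in [4] leaves the derivatives implicit. Deducing $F_t'(r)$ from (2) would need a further estimate, since $\psi$ need not be integrable at $r$ [4, Section 6]. We also justify the backward equation on all of $[0,r]$; in [4] it is derived for $s<1$.

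3. **A correction.** The theorem in [4] also asserts that $F_t$ is extendable when $f'(r)=\infty$. This is its only assertion not contained in (a), and it is false in general, even for non-defective subcritical processes (Section 4). Part (b) proves it in every case in which it is true. For $r=1$ the condition in (b) is Dynkin's classical non-explosion criterion [2, Chapter V], and our proof of (b) is the usual one, as in [3, Section 5].

Section 5 identifies $\psi$ as an interpolation remainder and obtains the critical counterpart of (2) by the same method. No result from the references is used in the proofs.

## 3. Proof of part (a)

### The backward equation

The bound in the following lemma comes from the standard truncation by the number of jumps, which goes back to Feller [1].

**Lemma.** *Suppose that $f(r)=r>0$ and $s\in[0,r]$. Then $x_t=F_t(s)$ lies in $[0,r]$, is continuously differentiable in $t$, and satisfies*
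$$\dot x_t=f(x_t)-x_t,\qquad x_0=s.\tag{3}$$

*Proof.* Let $x_{t,n}=\mathrm E(s^{Z_t};\text{ fewer than $n$ deaths by time }t)$, so that $x_{t,0}=0$ and $x_{t,n}\uparrow x_t$. If there are fewer than $n+1$ deaths in all, then the family of each child of the ancestor has fewer than $n$. Conditioning on the ancestor's lifetime and offspring therefore gives
$$x_{t,n+1}\le se^{-t}+\int_0^te^{u-t}f(x_{u,n})\,du .$$
Since $f\le r$ on $[0,r]$, induction yields $x_{t,n}\le r$ for all $t$ and $n$. Hence $x_t\le r$.

The same conditioning without truncation gives $e^tx_t=s+\int_0^te^uf(x_u)\,du$. So $x_t$ is continuous, and then so is the integrand. Differentiating gives (3). ∎

### The factorisation

Put $\phi(x)=f^{(3)}(q,r,x)$, a power series with non-negative coefficients. The only affine function with two fixed points is the identity, so $\phi(0)\ge\sum_{k\ge2}p_kr^{k-2}>0$. As $f^{(2)}(q,r)=1$, two applications of (1) show that $\phi$ is finite on $[0,r)$ and that
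$$f(x)-x=(x-q)(x-r)\phi(x).\tag{4}$$
Divide by $x-q$ and let $x\to q$, and do the same at $r$. This gives
$$\alpha=(r-q)\phi(q),\qquad\beta=(r-q)\phi(r).\tag{5}$$

Now assume $f'(r)<\infty$. Then $\phi$ is finite, continuous and non-decreasing on $[0,r]$, and (4) holds on this whole interval. In particular $\gamma=\phi(q)/\phi(r)\in(0,1]$.

### The two exponents

Let $s\in[0,r]$ and $x_u=F_u(s)$. By (3) and (4), each of $x_u-q$ and $r-x_u$ solves an equation $\dot y_u=c_uy_u$ with $c$ continuous. For such an equation, $y_u\exp(-\int_0^uc)$ has derivative zero. Therefore
$$\begin{aligned}
F_t(s)-q&=(s-q)\,e^{-A(s)},&\qquad A(s)&=\int_0^t(r-x_u)\phi(x_u)\,du,\\
r-F_t(s)&=(r-s)\,e^{B(s)},&\qquad B(s)&=\int_0^t(x_u-q)\phi(x_u)\,du.
\end{aligned}\tag{6}$$

*Fixed points.* Taking $s=q$ and $s=r$ in (6) gives $F_t(q)=q$ and $F_t(r)=r$, for every $t$.

*Derivatives.* The paths starting at $q$ and at $r$ are thus constant, so $A(q)=\alpha t$ and $B(r)=\beta t$ by (5). Each $F_u$ is a power series converging at $r$, hence continuous on $[0,r]$. By bounded convergence, so are $A$ and $B$. Now (6) gives $F_t'(q)=e^{-\alpha t}$ and $F_t'(r)=e^{\beta t}$.

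*Equation (2).* By (1),
$$\phi(x)\psi(x)=\frac{\phi(x)-\phi(q)}{x-q}-\gamma\,\frac{\phi(x)-\phi(r)}{x-r},\qquad x\in[0,r)\setminus\{q\}.$$
In particular, the power series defining $\psi$ converge on $[0,r)$, and $\psi$ is continuous there. Multiply by $(x-q)(x-r)$ and use $\gamma\phi(r)=\phi(q)=\alpha/(r-q)$:
$$\psi(x)\,\big(f(x)-x\big)=\alpha-(r-x)\phi(x)-\gamma(x-q)\phi(x).\tag{7}$$

If $s\in[0,r)\setminus\{q\}$, then $x_u$ stays in this set, by (6). Put $x=x_u$ in (7). The left side becomes $\psi(x_u)\dot x_u$, so integration over $[0,t]$ gives
$$\int_s^{F_t(s)}\psi(x)\,dx=\alpha t-A(s)-\gamma B(s).$$
In view of (6), this is the logarithm of (2). Part (a) is proved. ∎

## 4. Proof of part (b), and a counterexample

The Lemma gives $F_t(r)\le r$. Each $F_u$ is strictly increasing, because $\mathrm P(Z_u=1)\ge e^{-u}$. So for $s<r$ the path $x_u$ stays in $[0,r)$, where $\phi$ is continuous, and (6) remains valid. It shows that $F_t(q)=q$ and that paths starting in $(q,r)$ stay there.

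Let
$$G(x)=\int_{(q+r)/2}^x\frac{dy}{y-f(y)}.$$
By (4), $G$ is a continuous, strictly increasing map from $(q,r]$ into $(-\infty,\infty]$. By (3), $G(F_t(s))=G(s)-t$ for $q<s<r$. Letting $s\uparrow r$ gives
$$G(F_t(r))=G(r)-t.$$
Since $G$ is injective and $t>0$, we have $F_t(r)=r$ if and only if $G(r)=\infty$. ∎

**Counterexample.** The function $f(s)=2-\sqrt{2-s}$ has positive coefficients and fixes $1$ and $2$. It is a non-defective, $(1,2)$-extendable offspring generating function with mean $1/2$. The process does not explode, since $F_t(1)=1$ by (b). However, $x-f(x)\sim\sqrt{2-x}$ as $x\uparrow2$, so the integral in (b) converges and $F_t(2)<2$.

Explicitly, for $s<2$ the substitution $y=\sqrt{2-x}$ turns (3) into $\dot y=(1-y)/2$. Hence
$$F_t(s)=2-\big(1-e^{-t/2}+e^{-t/2}\sqrt{2-s}\,\big)^2,\qquad F_t(2)=2-(1-e^{-t/2})^2 .$$
This semigroup belongs to a family studied by Sagitov and Lindo [5, Case 9].

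## 5. The meaning of $\psi$, and the critical case

Dividing (7) by $\alpha\phi(x)$ gives
$$\frac1{\phi(x)}=\frac{r-x}{\alpha}+\frac{x-q}{\beta}+(x-q)(x-r)\,\frac{\psi(x)}{\alpha}.$$
By (5), the first two terms on the right form the affine function that agrees with $1/\phi$ at $q$ and $r$. Thus *$\psi(x)/\alpha$ is the second divided difference of $1/\phi$ at $q,r,x$*. In particular, $\psi\equiv0$ exactly when $1/\phi$ is affine. This accounts for the modified linear-fractional laws of [4, Section 4].

When the two fixed points merge, the same method proves the critical equation [4, Theorem 7]. Suppose that $f(1)=f'(1)=1$ and $f'''(1)<\infty$. Put
$$f_k(x)=f^{(k)}(1,\dots,1,x),\qquad \phi=f_3,\qquad m_2=f_3(1)=\tfrac12f''(1),\qquad m_3=f_4(1)=\tfrac16f'''(1).$$
Again $f$ is not affine, so $\phi>0$. Define $\psi_{1,1}=(f_4^2/\phi-f_5)/m_2^2$. On $[0,1)$, formula (1) gives
$$f(x)-x=(1-x)^2\phi,\qquad(1-x)f_4=m_2-\phi,\qquad(1-x)f_5=m_3-f_4 .$$
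The analogue of (7) is therefore
$$m_2^2\,\psi_{1,1}(x)\big(f(x)-x\big)=(m_2-\phi)^2-\phi\,\big\{(1-x)m_3-(m_2-\phi)\big\}=m_2^2-m_2\phi-m_3(1-x)\phi .$$

Let $s\in[0,1)$. By the Lemma with $r=1$ and the strict monotonicity of $F_u$, the path $x_u$ stays in $[0,1)$. By (3),
$$\phi(x_u)=\frac{d}{du}\,\frac1{1-x_u},\qquad(1-x_u)\phi(x_u)=-\frac d{du}\ln(1-x_u).$$
Integrating along the path gives the critical equation
$$t=\frac{F_t(s)-s}{m_2(1-s)(1-F_t(s))}-\frac{m_3}{m_2^2}\ln\frac{1-F_t(s)}{1-s}+\int_s^{F_t(s)}\psi_{1,1}(x)\,dx .$$
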